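# A short proof that Rossi spheres have no CR Yamabe minimizer and have negative mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Malchiodi and Yang proved that Rossi spheres close to the standard sphere have negative pseudohermitian mass, and that their CR Sobolev quotient does not attain its infimum. We give short, mutually independent proofs of both statements. They need no computation of CR normal coordinates, no Lyapunov–Schmidt reduction, and no distinction between concentrated and non-concentrated functions. We also correct the leading coefficient of the mass by a factor π.

## 1. Introduction

On $S^3\subset\mathbb C^2$ let
$$\theta=\tfrac i2\sum_j(z_j\,d\bar z_j-\bar z_j\,dz_j),\qquad Z=\bar z_2\partial_{z_1}-\bar z_1\partial_{z_2}.$$
For $s\in\mathbb R$, the *Rossi sphere* $S^3_s$ is $S^3$ with the contact form $\theta$ and the CR structure spanned by $Z_s=\sqrt{1+s^2}\,Z+s\bar Z$. Let $L_s=-4\Delta_b+R$ be its conformal sub-Laplacian and $m_s$ its pseudohermitian mass (see §4). For real $u\neq0$ in the Folland–Stein space $S^{1,2}(S^3)$ put
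$$Q_s(u)=\frac{\int uL_su\;\theta\wedge d\theta}{\left(\int u^4\,\theta\wedge d\theta\right)^{1/2}}.$$
On the standard sphere, $\min Q_0=4\pi$ by [JL2].

**Theorem A.** *For small $s\ne0$, the infimum of $Q_s$ equals $4\pi$ and is not attained.*

**Theorem B.** *As $s\to0$, $m_s=-18\pi^2s^2+O(s^4)$. In particular, $m_s<0$ for small $s\neq 0$.*

### Previous work

Jerison and Lee [JL1] showed that the CR Yamabe constant never exceeds that of the sphere, and is attained when it is strictly smaller. The mass was introduced in [CMY1].

Theorems A and B are the two main results of Cheng, Malchiodi and Yang [CMY2]. There the expansion is stated as $-18\pi s^2+o(s^2)$. The missing factor $\pi$ comes from a normalization of the Green function, as explained at the end of §4.

I know of no other proof; the recent papers [C] and [AHP] refer to [CMY2]. That proof computes CR normal coordinates on $S^3_s$ and matches them with a global second-order expansion of the Green function. It then performs a Lyapunov–Schmidt reduction and expands the reduced functional in two regimes, one of which uses the mass.

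### What is new

For Theorem A, we compare $S^3_s$ with a *linearly stretched Heisenberg group*, whose extremals are known exactly. On these extremals the difference of the two energies is exactly a constant of order $s^2$ times the integral of a nonnegative function (Lemma 1). All errors are then relative errors, and one estimate covers every concentration scale. The mass is not used.

For Theorem B, a parity argument shows that the mass can be read from the Green function on one Reeb circle. On that circle the Green function is a Fourier series with explicit coefficients.

No result of [CMY2] is used. Besides standard facts on spherical harmonics and the Cayley transform, we quote two results, neither of which is specific to Rossi spheres:

- the sharp Sobolev inequality on the Heisenberg group, with its remainder term, stated as (S) in §3;
- the general relation between mass and Green function, stated as (G) in §4.

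## 2. The operator

Put
$$c=1+2s^2,\qquad \sigma=2s\sqrt{1+s^2},\qquad\text{so that } c^2-\sigma^2=1 .$$
If $T$ is the Reeb field, then $[Z_s,\bar Z_s]=-iT$ and $[T,Z_s]=-2i(cZ_s-\sigma\bar Z_s)$. So $Z_s$ is a unit frame, its connection form is $-2ic\,\theta$, and $R=2c$. Since $\Delta_b=Z_s\bar Z_s+\bar Z_sZ_s$,
$$L_s=2(c\mathcal L+\sigma\mathcal B),\qquad \mathcal L=1-2(Z\bar Z+\bar ZZ),\qquad \mathcal B=-2(Z^2+\bar Z^2).$$
These operators commute with $SU(2)$.

From now on, integrals over $S^3$ use the probability measure $\theta\wedge d\theta/4\pi^2$. For real $u$,
$$\int u\mathcal Lu=\int\left(4|Zu|^2+u^2\right),\qquad \int u\mathcal Bu=4\operatorname{Re}\int(Zu)^2 .$$
Hence $-\mathcal L\le\mathcal B\le\mathcal L$, and
$$Q_s(u)=4\pi\,\|u\|_4^{-2}\int u(c\mathcal L+\sigma\mathcal B)u. \tag{1}$$

Let $\mathcal H_{p,q}$ be the space of spherical harmonics of bidegree $(p,q)$. It has dimension $p+q+1$, and $Z$ maps it into $\mathcal H_{p-1,q+1}$. On $\mathcal H_{p,q}$ we have (see [F])
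$$\bar ZZ=-p(q+1),\qquad Z\bar Z=-q(p+1),\qquad \mathcal L=(2p+1)(2q+1). \tag{2}$$

## 3. Proof of Theorem A

A quadratic form and its symmetric bilinear form are denoted by the same letter.

### 3.1. The Heisenberg group

Give $\mathbb H=\mathbb C\times\mathbb R$ the measure $4/\pi^2$ times Lebesgue measure, and put
$$W=\partial_z+i\bar z\partial_t,\qquad \zeta=|z|^2-it,\qquad \rho=|\zeta|^{1/2},\qquad h=1+\zeta .$$
Then $\bar W\zeta=0$ and $W\zeta=2\bar z$. Let $X$ be the completion of $C_c^\infty(\mathbb H;\mathbb R)$ in the norm $\|u\|^2=\int|Wu|^2$.

The Cayley transform $(z_1,z_2)=(2z/h,\,(\zeta-1)/h)$ identifies $\mathbb H$ with the sphere minus a point. The measure of $S^3$ becomes $|h|^{-4}$ times that of $\mathbb H$, and $Z=-\frac{h^2}{2\bar h}W$. By conformal covariance [JL1], the map $u\mapsto\hat u=|h|u$ is an isomorphism from $X$ onto $S^{1,2}(S^3)$, with
$$\|u\|^2=\int_{S^3}\hat u\mathcal L\hat u,\qquad \|u\|_4=\|\hat u\|_4 .$$

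A *bubble* is a function
$$V=\alpha/|k|,\qquad k=\zeta+bz+a,\qquad \alpha\in\mathbb R,\quad a,b\in\mathbb C,\quad \operatorname{Re}a>|b|^2/4 .$$
On the sphere it becomes
$$\hat V=\frac{2\alpha}{|1+a|}\,\frac1{|1+\xi_1z_1+\xi_2z_2|},\qquad \xi=\frac{(b,\,1-a)}{1+a},\qquad|\xi|<1. \tag{3}$$
The standard bubble is $U=1/|h|$, with $\hat U=1$.

We use the theorem of Jerison and Lee [JL2], together with the remainder term of Bianchi–Egnell type [BE] proved by Loiudice [L].

> **(S)** The deficit $F_0(u)=\|u\|^2-\|u\|_4^2$ is nonnegative on $X$ and vanishes exactly on bubbles. There is a constant $C$ such that for every $u\in X$ some bubble $V$ satisfies $\|u-V\|^2\le CF_0(u)$.

The second sentence combines compactness of minimizing sequences with nondegeneracy of the bubbles. Both facts are also inputs in [CMY2].

Taylor expansion gives $F_0(U+v)=H(v)+O(\|v\|^3)$, where
$$H(v)=\int_{S^3}\hat v(\mathcal L-3)\hat v+2\Big(\int_{S^3}\hat v\Big)^2 .$$
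By (2), $H\ge0$ on all of $X$.

### 3.2. The Rossi quotient on $\mathbb H$

For a vector field $Y$ put
$$\tau_Y(u)=3(Yu)^2-uY^2u .$$
Where $u\ne0$ this equals $\frac12u^4Y^2(u^{-2})$, the torsion expression familiar from [JL2]. For $\varepsilon\ge0$ and $u\in C_c^\infty$, define
$$\mu_\varepsilon=\Big(\frac{1+\varepsilon\zeta}{1+\varepsilon\bar\zeta}\Big)^3,\qquad
B_\varepsilon(u)=\frac14\operatorname{Re}\int\mu_\varepsilon\tau_W(u)=\operatorname{Re}\int\Big(\mu_\varepsilon(Wu)^2+\frac14(W\mu_\varepsilon)\,uWu\Big). \tag{4}$$

Since $W\bar h=0$ and $W^2h=0$, we have $Z^2(|h|^{-2}f)=\frac14\mu_1W^2f$ for any smooth $f$. Taking $f=u^{-2}$ gives $\tau_Z(\hat u)=\frac14|h|^4\mu_1\tau_W(u)$. This is a polynomial identity in $u$ and its derivatives, so it also holds where $u=0$. Therefore, for $\varepsilon>0$,
$$B_\varepsilon(u)=\operatorname{Re}\int_{S^3}\nu\,\tau_Z(\hat u),\qquad \nu=\frac{\mu_\varepsilon}{\mu_1}=\Big(\frac{1-rz_2}{1-r\bar z_2}\Big)^3,\qquad r=\frac{1-\varepsilon}{1+\varepsilon}. \tag{5}$$
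In particular $B_1(u)=\int\hat u\mathcal B\hat u$.

The dilation $u_\varepsilon(z,t)=\varepsilon^{-1/2}u(\varepsilon^{-1/2}z,\varepsilon^{-1}t)$ preserves $\|\cdot\|$ and $\|\cdot\|_4$, and $B_1(u_\varepsilon)=B_\varepsilon(u)$. Hence $|B_\varepsilon(u)|\le\|u\|^2$, which is also clear for $\varepsilon=0$. So every $B_\varepsilon$ extends to $X$. By approximation, (5) holds whenever $\hat u$ is smooth. Likewise (4) holds for smooth $u$ whose horizontal derivatives of order $j\le2$ are $O(\rho^{-2-j})$.

Now set
$$F_s(u)=c\|u\|^2+\sigma B_0(u)-\|u\|_4^2,\qquad D_\varepsilon=B_\varepsilon-B_0 .$$
By (1),
$$\Big(\frac{Q_s(\widehat{u_\varepsilon})}{4\pi}-1\Big)\|u\|_4^2=F_s(u)+\sigma D_\varepsilon(u). \tag{6}$$

The functional $F_s$ is just $F_0$ in stretched coordinates. Indeed, put
$$f^s(z,t)=f\big(\sqrt{1+s^2}\,z-s\bar z,\;t\big).$$
This change of variables preserves the measure, and
$$W(f^s)=\big(\sqrt{1+s^2}\,Wf-s\bar Wf\big)^s,\qquad \big(\sqrt{1+s^2}\,W+s\bar W\big)(f^s)=(Wf)^s. \tag{7}$$
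The second identity gives $F_s(f^s)=F_0(f)$. Thus $F_s\ge0$, and $F_s(V^s)=0$ for every bubble $V$.

### 3.3. Three lemmas

**Lemma 1.** *For a bubble $V=\alpha/|k|$ put*
$$\omega_V=\frac{\alpha^2\left(|2\bar z+b|^2+2\operatorname{Re}k\right)}{8|k|^4}\ge0 .$$
*Then $B_\varepsilon(V^s)=-\sigma\int(\operatorname{Re}\mu_\varepsilon)\,\omega_V^s$ for all $s$ and all $\varepsilon\ge0$. Consequently*
$$\sigma D_\varepsilon(V^s)=\sigma^2\int(1-\operatorname{Re}\mu_\varepsilon)\,\omega_V^s\ \ge0 .$$

*Proof.* Let $f=|k|^2$. From $\bar Wk=0$ and $Wk=2\bar z+b$ we get
$$W^2f=\bar W^2f=0,\qquad (W\bar W+\bar WW)f=2|2\bar z+b|^2+4\operatorname{Re}k .$$
By (7), $W^2(f^s)=-\sigma\left(|2\bar z+b|^2+2\operatorname{Re}k\right)^s$. So $\tau_W(V^s)=-4\sigma\omega_V^s$, which is real. Insert this in (4), and note that $\operatorname{Re}k>0$ and $|\mu_\varepsilon|=1$. ∎

For the standard bubble, $\omega_U=\frac14(1+3|z|^2)U^4=\frac14(U^4+3|WU|^2)$, so $\int\omega_U=1$. Define
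$$P_\varepsilon=\int(1-\operatorname{Re}\mu_\varepsilon)\,\omega_U,\qquad [f]=\sup_{\mathbb H}\left(\rho^2|f|+\rho^3|Wf|\right).$$

**Lemma 2.** *Let $f$ be a linear combination of stretched bubbles and let $v\in X$. With an absolute constant $C$,*
$$|D_\varepsilon(f,v)|\le C\sqrt\varepsilon\,[f]\,\|v\|,\qquad P_\varepsilon\le C\varepsilon .$$

*Proof.* Put $\chi=\min(1,\varepsilon\rho^2)$. We have $|1+\varepsilon\zeta|\ge\max(1,\varepsilon\rho^2)$ and $W\mu_\varepsilon=6\varepsilon\bar z\mu_\varepsilon/(1+\varepsilon\zeta)$. Hence
$$|\mu_\varepsilon-1|\le6\chi,\qquad|W\mu_\varepsilon|\le6\chi/\rho .$$
Polarizing (4) and applying Hölder's inequality gives
$$|D_\varepsilon(f,v)|\le C[f]\left(\|\chi\rho^{-3}\|_2\,\|v\|+\|\chi\rho^{-4}\|_{4/3}\,\|v\|_4\right).$$
The radial measure is a multiple of $\rho^3d\rho$, so both norms involving $\chi$ are finite constants times $\sqrt\varepsilon$. As $\|v\|_4\le\|v\|$, the first bound follows. The second follows from $1-\operatorname{Re}\mu_\varepsilon=\frac12|\mu_\varepsilon-1|^2$ and $\omega_U\le\rho^{-6}$. ∎

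The polynomial in the next lemma was found in [CMY2, Appendix A]. We solve the same linearized equation as there, but in closed form.

**Lemma 3.** *For $0<\varepsilon\le1$ and every $v\in X$,*
$$H(v)+2D_\varepsilon(U,v)+P_\varepsilon\ \ge\ \frac{2-3r^4+r^6}4\ \ge\ \frac\varepsilon2 .$$

*Proof.* The second inequality holds because
$$2-3r^4+r^6=(1-r^2)(2+2r^2-r^4),\qquad 1-r^2=\frac{4\varepsilon}{(1+\varepsilon)^2}\ge\varepsilon .$$

For the first, let $\dot U=\frac{d}{d\sigma}\big|_{\sigma=0}U^s\in X$. Differentiating $dF_s(U^s)=0$ and the identities of Lemma 1 at $\sigma=0$ gives
$$H(\dot U,\cdot)=-B_0(U,\cdot),\qquad 2B_0(U,\dot U)=-1,\qquad 2D_\varepsilon(U,\dot U)=P_\varepsilon .$$
Hence, with $w=v+\dot U$,
$$H(v)+2D_\varepsilon(U,v)+P_\varepsilon=\tfrac12+H(w)+2B_\varepsilon(U,w). \tag{8}$$

We now complete the square on the sphere. Put $g=(1-rz_2)^{-1}$ and $\Phi=z_1^2(1-r\bar z_2)g^3$. Then $Z^2\nu=6r^2\bar\Phi$, so (5) gives
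$$B_\varepsilon(U,w)=-\tfrac12\operatorname{Re}\int\nu\,Z^2\hat w=-3r^2\int\hat w\operatorname{Re}\Phi .$$

Let $N=z_1\partial_{z_1}+z_2\partial_{z_2}$. For holomorphic $f$, (2) and the Leibniz rule give
$$(\mathcal L-3)f=2(N-1)f,\qquad(\mathcal L-3)(\bar z_2f)=6\bar z_2Nf-4\partial_{z_2}f .$$
Also $N(z_1^2g)=z_1^2(g+g^2)$ and $N(z_1^2g^2)=2z_1^2g^3$. Therefore
$$\psi=\frac{z_1^2}{12}\left((3-2r^2)(g+g^2)-r\bar z_2g^2\right)$$
satisfies $(\mathcal L-3)\psi=\Phi$, and it has mean zero. Define $w_*$ by $\hat w_*=3r^2\operatorname{Re}\psi$. Then $B_\varepsilon(U,\cdot)=-H(w_*,\cdot)$. Using $H\geq 0$ and $\int\psi\Phi=0$, we get
$$H(w)+2B_\varepsilon(U,w)\ge-H(w_*)=-\tfrac92r^4\operatorname{Re}\int\psi\bar\Phi. \tag{9}$$

Finally, $12\psi\bar\Phi=|z_1|^4\bar g^3\left((3-2r^2)(1+g)-r\bar z_2g\right)$. Expand in powers of $r$ and use
$$\int|z_1|^4|z_2|^{2n}=\frac2{(n+1)(n+2)(n+3)} .$$
This gives two series that cancel term by term:
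$$12\int\psi\bar\Phi=(3-2r^2)\Big(\frac13+\sum_{n\ge0}\frac{r^{2n}}{n+3}\Big)-\sum_{n\ge0}\Big(\frac3{n+3}-\frac2{n+2}\Big)r^{2n}=2-\frac23r^2 .$$
So the right side of (9) is $-r^4(3-r^2)/4$. Together with (8), this proves the lemma. ∎

### 3.4. Conclusion

Take $u=U^s$ in (6) and let $\varepsilon\to0$. By Lemma 2, $\inf Q_s\le4\pi$. It remains to show that $Q_s>4\pi$ on every nonzero function when $s\neq0$ is small.

Suppose not. Then along a sequence $s\to0$, $s\ne0$, there are functions of unit $L^4$ norm with $Q_s\le4\pi$. We suppress the index of the sequence and pass to subsequences freely.

**Normalization.** Since $c\mathcal L+\sigma\mathcal B\ge(c-|\sigma|)\mathcal L$, the deficits $F_0$ of these functions tend to $0$. By (S), they lie at distance $o(1)$ from bubbles.

The quotient $Q_s$ is $SU(2)$-invariant. So we may assume that these bubbles have $\xi=(0,r)$ in (3), with $0\le r<1$. They are then multiples of $U_\varepsilon$ with $0<\varepsilon\le1$. Undo the dilation and change sign if necessary. By (6), we obtain a sequence $u\to U$ in $X$ with
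$$F_s(u)+\sigma D_\varepsilon(u)\le0 .$$
Here $\varepsilon\in(0,1]$ may vary arbitrarily along the sequence.

Write $u=f^s$, so that $f\to U$, and apply (S) to $f$. This gives bubbles $V\to U$ such that
$$u=V^s+v,\qquad\|v\|^2\le CF_s(u).$$
We may assume $\hat V\to1$ almost everywhere. Then (3) forces $\xi\to0$, and $(\alpha,a,b)\to(1,1,0)$.

Thus $k^s-h$ is a polynomial in $z,\bar z$ of degree at most two whose coefficients tend to $0$. Since $|h|\ge\max(1+|z|^2,\rho^2)$, the formulas for $V$ and $\omega_V$ give
$$[V^s-U]\to0,\qquad \omega_V^s/\omega_U\to1\ \text{ uniformly on }\mathbb H. \tag{10}$$

**Size of $v$.** We have
$$0\ \ge\ F_s(u)+\sigma D_\varepsilon(V^s)+2\sigma D_\varepsilon(V^s,v)+\sigma D_\varepsilon(v). \tag{11}$$
The second term is nonnegative by Lemma 1. Lemma 2 and the bound $|D_\varepsilon(v)|\le2\|v\|^2$ then give
$$\|v\|^2\le C|\sigma|\sqrt\varepsilon\,\|v\|+C|\sigma|\,\|v\|^2 .$$
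Hence $\|v\|\le C|\sigma|\sqrt\varepsilon$.

**Contradiction.** The functional $F_s$ and its differential vanish at $V^s$. Its second differential is continuous in $(s,u)$ near $(0,U)$. So $F_s(u)=H(v)+o(\|v\|^2)$. By (10) and Lemmas 1 and 2, the four terms of (11) are therefore
$$H(v),\qquad\sigma^2P_\varepsilon,\qquad2\sigma D_\varepsilon(U,v),\qquad0,$$
each up to an error $o(\sigma^2\varepsilon)$. Lemma 3, applied to $v/\sigma$, now yields
$$0\ge\tfrac12\sigma^2\varepsilon+o(\sigma^2\varepsilon).$$
This is impossible, and Theorem A is proved. ∎

## 4. Proof of Theorem B

By homogeneity we may take the pole to be $o=(0,1)$. We recall how the mass is obtained from the Green function [CMY1, Proposition 5.2 and Lemma 2.5].

> **(G)** There are a contact form $\tilde\theta=e^{2w}\theta$ with $w(o)=0$, and smooth coordinates $(z,t)$ centred at $o$ with $\tilde\theta=dt$ at $o$ (CR normal coordinates), with the following property. The solution of $L_{\tilde\theta}\tilde G=64\pi\delta_o$ satisfies
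> $$\tilde G=2\rho^{-2}+A+O(\rho),\qquad\rho^4=|z|^4+t^2,$$
> and the mass is $m=12\pi A$.

Here $\delta_o$ refers to the volume form $\tilde\theta\wedge d\tilde\theta$. As in [CMY2], $\tilde G$ is $4\pi$ times the Green function of [CMY1].

By covariance, $G=e^w\tilde G$ solves $L_sG=64\pi\delta_o$ with respect to $\theta\wedge d\theta$. Equivalently, $G=\frac8\pi\mathcal G$, where $\mathcal G$ is the Green function of $c\mathcal L+\sigma\mathcal B$ for the probability measure.

### Step 1. Restriction to a Reeb circle

Along the curve $\phi\mapsto e^{i\phi}o$, the coordinates are smooth functions of $\phi$ with $t=\phi+O(\phi^2)$ and $z=O(\phi)$. So $|\phi|\,e^w\rho^{-2}$ extends smoothly to $\phi=0$, with value $1$. Its linear term cancels when we average over $\pm\phi$. Thus
$$\tfrac12\left(G(e^{i\phi}o)+G(e^{-i\phi}o)\right)=\frac2{|\phi|}+A+o(1). \tag{12}$$
The normal coordinates play no further role.

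Let $\Pi_{p,q}$ be the projection onto $\mathcal H_{p,q}$. The finite-rank operator $\Pi_{p,q}(c\mathcal L+\sigma\mathcal B)^{-1}$ commutes with $SU(2)$. So its kernel is constant on the diagonal, and equal there to its trace. Hence
$$\mathcal G(e^{i\phi}o)=\sum_{p,q\ge0}e^{i(p-q)\phi}\operatorname{tr}\left(\Pi_{p,q}(c\mathcal L+\sigma\mathcal B)^{-1}\right),\qquad0<|\phi|<\pi. \tag{13}$$
The sum is taken in Abel's sense: insert $\varrho^{p+q}$ and let $\varrho\uparrow1$. This is justified because the Poisson integral of $\mathcal G\in L^1$ converges to $\mathcal G$ at its points of continuity.

### Step 2. The traces

We use the fact that Rossi operators are tridiagonal on spherical harmonics, as [ABRZ] did for the Kohn Laplacian. Put $\kappa=\sigma/c$, $K_+=2\mathcal L^{-1}Z^2$ and $K_-=2\mathcal L^{-1}\bar Z^2$. Since $|\kappa|<1$ and $-\mathcal L\le\mathcal B\le\mathcal L$, on the harmonics of each total degree we have
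$$(c\mathcal L+\sigma\mathcal B)^{-1}=c^{-1}\sum_{n\ge0}\kappa^n(K_++K_-)^n\mathcal L^{-1}.$$

The operator $K_\pm$ maps $\mathcal H_{p,q}$ into $\mathcal H_{p\mp2,q\pm2}$. Write $x=p+\frac12$ and $y=q+\frac12$, and put
$$\beta(y)=\frac{y^2-\frac14}{y^2-1}=1+d(y),\qquad d(y)=\frac{3}{4(y^2-1)} .$$
By (2), on $\mathcal H_{p,q}$,
$$K_-K_+=\frac{4p(p-1)(q+1)(q+2)}{(2p+1)(2p-3)(2q+1)(2q+5)}=\tfrac14\beta(x-1)\beta(y+1).$$
Similarly $K_+K_-=\frac14\beta(x+1)\beta(y-1)$.

A word in $K_\pm$ contributes to the trace only if it contains each letter the same number $j$ of times. Such a word is a walk $\gamma$ from $0$ to $0$ with $2j$ steps $\pm2$, where position $l$ stands for $\mathcal H_{p-l,q+l}$. Let $e_1,\dots,e_j$ be the midpoints of its upward steps, and put
$$\beta_\gamma(y)=\prod_{i=1}^j\beta(y+e_i).$$
Removing one back-and-forth pair of steps at a time shows that the word acts on $\mathcal H_{p,q}$ as the scalar $4^{-j}\beta_\gamma(-x)\beta_\gamma(y)$. If the walk reaches a negative bidegree, both the word and this scalar vanish, because $\beta(\pm\frac12)=0$.

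Define
$$\Gamma(x,y)=\sum_\gamma(\kappa/2)^{2j}\beta_\gamma(-x)\beta_\gamma(y).$$
Reflecting the walks shows that $\Gamma$ is symmetric. Since $\frac{p+q+1}{(2p+1)(2q+1)}=\frac1{4x}+\frac1{4y}$, formula (13) becomes
$$c\,\mathcal G(e^{i\phi}o)=\operatorname{Re}\sum_{x,y}\frac{\Gamma(x,y)}{2x}e^{i(x-y)\phi}. \tag{14}$$
Here and below, sums over $x$ and $y$ run over $\frac12,\frac32,\dots$. Note that (14) is even in $\phi$.

### Step 3. The constant term

On $\mathbb Z+\frac12$ we have $0\le\beta\le2$, and $|d(y+e)|\le Ce^2y^{-2}$ for odd integers $e$. As $|e_i|<2j$, it follows that $|\beta_\gamma(y)-1|\le C^jy^{-2}$.

There are $\binom{2j}j\le4^j$ walks with $2j$ steps, and $\sum_j\binom{2j}j(\kappa/2)^{2j}=(1-\kappa^2)^{-1/2}=c$. So for small $\kappa$,
$$\Gamma(x,y)=c+\eta(x)+\eta(y)+\vartheta(x,y),$$
where
$$\eta(y)=\sum_\gamma(\kappa/2)^{2j}(\beta_\gamma(y)-1),\qquad
\vartheta(x,y)=\sum_\gamma(\kappa/2)^{2j}(\beta_\gamma(-x)-1)(\beta_\gamma(y)-1).$$
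The function $\eta$ is even and $O(y^{-2})$. Separating the two walks with $j=1$ gives, uniformly in $x$ and $y$,
$$\vartheta(x,y)=\frac{\kappa^2}4\big(d(x-1)d(y+1)+d(x+1)d(y-1)\big)+O(\kappa^4x^{-2}y^{-2}). \tag{15}$$

For $0<\phi<\pi$ we have the Abel sums
$$\sum_x\frac{e^{ix\phi}}{2x}=\frac12\log\cot\frac\phi4+\frac{i\pi}4,\qquad\sum_ye^{-iy\phi}=\frac{-i}{2\sin(\phi/2)} .$$
Put $\eta_*=\sum_y\eta(y)$. The decay of $\eta$ gives $\sum_y\eta(y)e^{-iy\phi}=\eta_*+O(\sqrt\phi)$.

Fix $s$ and let $\phi\downarrow0$. The four parts of $\Gamma$ contribute to (14) as follows:
$$\begin{aligned}
c:&\quad\frac{c\pi}{8\sin(\phi/2)}=\frac{c\pi}{4\phi}+o(1),\\
\eta(x):&\quad\sum_x\frac{\eta(x)\sin x\phi}{4x\sin(\phi/2)}=\frac{\eta_*}2+o(1),\\
\eta(y):&\quad\frac{\eta_*}2\log\cot\frac\phi4+o(1),\\
\vartheta:&\quad\sum_{x,y}\frac{\vartheta(x,y)}{2x}+o(1).
\end{aligned}$$
There is no logarithm in (12), so $\eta_*=0$. Comparing constant terms gives the exact formula
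$$A=\frac4{\pi c}\sum_{x,y}\frac{\vartheta(x,y)}x. \tag{16}$$

### Step 4. Evaluation

Telescoping gives $\sum_yd(y\pm1)=\pm1$ and $\sum_x(x^2-4)^{-1}=0$. Also $\sum_xx^{-2}=\pi^2/2$. Therefore
$$\sum_x\frac{d(x-1)-d(x+1)}x=\frac34\sum_x\Big(\frac1{x^2-4}-\frac1{x^2}\Big)=-\frac{3\pi^2}8 .$$
By (15) and (16), $A=-\frac{3\pi}8\kappa^2+O(\kappa^4)$. Since $\kappa=2s+O(s^3)$,
$$A=-\frac{3\pi}2s^2+O(s^4),\qquad m_s=12\pi A=-18\pi^2s^2+O(s^4).$$
This proves Theorem B. ∎

**Remark on the coefficient.** The April 2019 arXiv version of [CMY2] takes $G_0=2/|1-z_2|$ to satisfy $L_0G_0=64\pi^2\delta_o$. The correct constant is $64\pi$. Indeed, $z_2$ is uniformly distributed on the unit disc, so $G_0$ has mean $8/\pi$. Testing the equation against $1$ then gives $2\cdot\frac8\pi\cdot4\pi^2=64\pi$.

With this constant, the value $G_3(p)=3$ in [CMY2, §4] becomes $3\pi$, and their computation agrees with Theorem B. The sign of the mass is unaffected.
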